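\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\lVert #1\rVert}
\DeclareMathOperator{\core}{core}

\title{The optimal trade-off between maximum and minimum degree for embedding trees of moderate degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Besomi, Pavez-Sign\'e and Stein conjectured that minimum degree $(1+\alpha)\frac k2$ and maximum degree $2(1-\alpha)k$ force every tree with $k$ edges. For each $\alpha\in(0,\frac13)$ we prove this for all trees of maximum degree at most $c\sqrt k$, where $c=c(\alpha)>0$, and for all host graphs.

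We also determine asymptotically the least maximum degree that forces these trees. It is $(2-\frac{1+\alpha}q)k$, where $q$ is the largest integer with $(2q-1)\alpha<1$. This is smaller than the conjectured value for every $\alpha\in(0,\frac13)$, and it is discontinuous at $\alpha=\frac15,\frac17,\frac19,\ldots$
\end{abstract}

\section{Introduction}

Which conditions on the degrees of a graph $G$ guarantee that it contains every tree with $k$ edges? We begin with the answers and conjectures that are closest to this paper.

\paragraph{Minimum and average degree.}
If $\delta(G)\ge k$, then any $k$-edge tree can be embedded greedily. The Erd\H os--S\'os conjecture says that average degree greater than $k-1$ suffices. A proof was found in 2026 by GPT-6 Astra; see~\cite{RS,Wood}. Davoodi, Piguet, \v Rada and Sanhueza-Matamala~\cite{DPRS} showed that in large dense graphs it also suffices to have minimum degree $(1+\eps)\frac k2$ and a positive proportion of vertices of degree at least $(1+\eps)k$.

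\paragraph{Maximum and minimum degree.}
Havet, Reed, Stein and Wood~\cite{HRSW} conjectured that a single vertex of degree $k$ is enough when $\delta(G)\ge\lfloor\frac{2k}3\rfloor$. For smaller minimum degree, Besomi, Pavez-Sign\'e and Stein proposed the following trade-off.

\begin{conjecture}[\cite{BPS}]\label{conj}
Let $\alpha\in(0,\frac13)$. If $\delta(G)\ge(1+\alpha)\frac k2$ and $\Delta(G)\ge2(1-\alpha)k$, then $G$ contains every tree with $k$ edges.
\end{conjecture}

The original statement allowed $\alpha=0$, a case that Hyde and Reed~\cite{HR} disproved. The main theorem of~\cite{BPS} is an approximate version of the conjecture. It has an extra factor $1+\eps$ in both degree conditions, and it assumes that $k$ is large, $|G|\le k/\eps$ and $\Delta(T)\le k^{1/67}$. Pokrovskiy, Versteegen and Williams~\cite{PVW} proved Conjecture~\ref{conj} exactly, in all host graphs, for large trees whose maximum degree is bounded by a constant.

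Examples in~\cite{BPS} show that for $\alpha\in\{\frac15,\frac17,\ldots\}$ the two bounds cannot both be lowered by $\eps k$. That paper asks whether the conjecture is also asymptotically tight for the other values of~$\alpha$.

\paragraph{New results.}
For $\alpha\in(0,\frac13)$, let $q=q(\alpha)\ge2$ be the largest integer with $(2q-1)\alpha<1$, and set
\[
f(\alpha):=2-\frac{1+\alpha}{q}.
\]
Thus $f(\alpha)=\frac{3-\alpha}2$ on $[\frac15,\frac13)$, $f(\alpha)=\frac{5-\alpha}3$ on $[\frac17,\frac15)$, and so on. The definition of $q$ gives
\begin{equation}\label{eq:f}
\tfrac43<f(\alpha)<2(1-\alpha).
\end{equation}
Call a $k$-edge tree $T$ \emph{$c$-slim} if every ball of radius $2$ in $T$ has at most $ck$ vertices. Every $k$-edge tree with $\Delta(T)\le\sqrt{ck/2}$ is $c$-slim. Our main result is the following.

\begin{theorem}\label{main}
For every $\eps>0$ there is $c>0$ such that the following holds for all $k\in\mathbb N$ and $\alpha\in[\eps,\frac13)$. Every graph $G$ with $\delta(G)\ge(1+\alpha)\frac k2$ and $\Delta(G)\ge(f(\alpha)+\eps)k$ contains every $c$-slim tree with $k$ edges.
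\end{theorem}

There is no error term in the minimum degree and no bound on the order of $G$. By~\eqref{eq:f}, the error term in the maximum degree can be absorbed.

\begin{corollary}\label{cor}
For every $\alpha\in(0,\frac13)$ there is $c>0$ such that Conjecture~\ref{conj} holds for all trees $T$ with $\Delta(T)\le c\sqrt k$.
\end{corollary}

Theorem~\ref{main} contains both of the earlier results on Conjecture~\ref{conj}. (To recover the theorem of~\cite{BPS} for $\alpha$ near $0$, use its extra factor to increase $\alpha$.) The function $f$ is best possible for every $\alpha$, already for trees of constant maximum degree.

\begin{proposition}\label{sharp}
For all $\alpha\in(0,\frac13)$ and $\eps>0$ there is $D$ with the following property. For all large $k$ there are a $k$-edge tree $T$ with $\Delta(T)\le D$ and a graph $G$ with $\delta(G)\ge(1+\alpha)\frac k2$ and $\Delta(G)\ge(f(\alpha)-\eps)k$ such that $T\not\subseteq G$.
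\end{proposition}

So, for the trees treated in~\cite{BPS} and~\cite{PVW}, the tightness question has a negative answer. The examples of~\cite{BPS} correspond to the left limits of $f$ at its jumps. For instance, at minimum degree $\frac35k$ a maximum degree of about $\frac75k$ suffices, while at minimum degree $(\frac35-\eps)k$ one needs about $\frac85k$.

We deduce Theorem~\ref{main} from a statement about individual trees. A \emph{centroid} of $T$ is a vertex $z$ such that all components of $T-z$ have at most $|T|/2$ vertices. Every tree has one.

\begin{theorem}\label{struct}
For every $\eps>0$ there is $c>0$ such that the following holds. Let $T$ be a $c$-slim tree with $k$ edges and centroid $z$, and let $t$ be the largest order of a component of $T-z$. Let $G$ be a graph with $\delta(G)\ge(\frac12+\eps)k$ and $\Delta(G)\ge(\frac43+\eps)k$. Then $T\subseteq G$, provided that
\begin{enumerate}[(a)]
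\item the components of $T-z$ can be divided into two forests of order at most $\delta(G)$ each; or
\item $\Delta(G)\ge2(k-t)+\eps k$.
\end{enumerate}
\end{theorem}

The overall plan comes from~\cite{BPS1,BPS}. One studies the components of a reduced graph that are seen by a vertex $x$ of maximum degree, and maps a cutvertex of $T$ to $x$. Two further ingredients are needed. The first is a reduction to dense host graphs (Section~\ref{sec:sparse}). In~\cite{PVW} such a reduction is derived from Pokrovskiy's hyperstability theorem~\cite{Pok}, which concerns trees of constant maximum degree; we give a direct argument instead. The second is Lemma~\ref{compact}, which bounds the size and diameter of the components while using connecting walks of length only three. This is what allows degrees of order $\sqrt k$.

Proposition~\ref{sharp} is proved in Section~\ref{sec:sharp}, and Section~\ref{sec:reg} contains our embedding tools. Theorems~\ref{struct} and~\ref{main} are proved in Sections~\ref{sec:43} and~\ref{sec:main}. We do not settle Conjecture~\ref{conj} for arbitrary trees; Section~\ref{sec:end} explains the obstacle.

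Throughout, $n:=k+1$ denotes the order of $T$. If $T$ is $c$-slim, then $\Delta(T)\le ck$ and $k\ge1/c$, so taking $c$ small makes $k$ large. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$.

\section{Sharpness of Theorem~\ref{main}}\label{sec:sharp}

The host graph below has the same shape as the one in~\cite{BPS}, where it is also suggested to make one branch of the tree smaller than the others. We optimise the sizes of the branches.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $\tau:=\frac{1+\alpha}{2q}$. Then $f(\alpha)=2(1-\tau)$, $\tau<\frac13$ and $(2q-1)\tau<1<2q\tau$. Choose $0<\gamma\le\eps/6$ with $(2q-1)(\tau+\gamma)<1$ and $1-\tau-3\gamma>\frac23$, and an integer $D\ge\max\{2q,2/\gamma\}$. For large $k$, set
\[
t:=\lceil(\tau+\gamma)k\rceil,\qquad a:=\lceil(1-\tau-3\gamma)k\rceil,\qquad b:=\lceil q\tau k\rceil .
\]
Then $b\le a$ and $1\le k-(2q-1)t\le t$.

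Let $G$ consist of two disjoint copies of $K_{a,b}$ and a vertex $x$ joined to both sides of size $a$. We have $\delta(G)\ge b\ge(1+\alpha)\frac k2$ and $\Delta(G)\ge2a\ge(f(\alpha)-\eps)k$.

Let $T$ consist of a vertex $z$, of $2q-1$ branches of order $t$, and of one branch of order $k-(2q-1)t$. Each branch is a sequence of stars of order $D$, the last of which may be smaller. The centre of the first star is joined to $z$, and every later centre is joined to a leaf of the preceding star. Then $\Delta(T)\le D$. Call a vertex of $T-z$ \emph{even} if its distance from $z$ is even. Only the centres are not even, and there are at most $k/D+2q\le\gamma k$ of them.

Suppose that $T$ embeds in $G$. If $z$ is mapped to $x$, then $q$ branches of order $t$ lie in the same copy of $K_{a,b}$. Their even vertices lie in the side of size $b$, although there are at least $qt-\gamma k>b$ of them. Otherwise $z$ lies in a copy of $K_{a,b}$. At most one branch uses $x$, and the even vertices of all other branches lie in the same side as $z$. There are at least $k-t-\gamma k>a\ge b$ of them, again a contradiction.
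\end{proof}

\section{Trees and regularity}\label{sec:reg}

Versions of the following facts appear in~\cite{BPS1}. We include short proofs.

\begin{lemma}\label{cut}
Let $T$ be a tree with $k$ edges.
\begin{enumerate}[(i)]
\item If $z$ is a centroid, then the components of $T-z$ can be divided into three, possibly empty, forests of order at most $n/2$.
\item There is a vertex $y$ such that $T-y$ has a proper $2$-colouring with both classes of size at most $\frac23k+1$.
\item If $\beta k\ge1$, then every rooted subtree $T'$ of $T$ has a set $S$ of at most $\frac1\beta+2$ vertices, containing the root, such that all components of $T'-S$ have order at most $\beta k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider non-negative numbers with sum $I$, each at most $\frac{I+1}2$. They can be divided into three groups with sums at most $\frac{I+1}2$, by merging the two lightest groups as long as there are at least four. This gives~(i).

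For (ii), define the imbalance of a tree as the absolute difference between the sizes of its colour classes. Direct each edge $e$ towards the component of $T-e$ of larger imbalance, breaking ties arbitrarily, and let $y$ be a sink. Let the components of $T-y$ have imbalances $\iota_j$, with sum $I\le k$. Then $\iota_j\le I-\iota_j+1$. Form three groups as above and merge the two lightest. The two resulting sums differ by at most $\frac I3+1$. Colour the larger class of each component red in one group and blue in the other.

For (iii), repeatedly take a vertex furthest from the root whose subtree has more than $\beta k$ vertices, add it to $S$, and delete its subtree. Finally add the root.
\end{proof}

A pair $(V,W)$ of disjoint vertex sets is \emph{$\theta$-regular} if its density differs by less than $\theta$ from that of every pair $(V',W')$ with $V'\subseteq V$, $W'\subseteq W$, $|V'|>\theta|V|$ and $|W'|>\theta|W|$. A \emph{$(\theta,\eta)$-reduced graph in $G$} is a graph $R$ whose vertices, called \emph{clusters}, are disjoint subsets of $V(G)$ of the same size, and whose edges are $\theta$-regular pairs of density at least $\eta$ in some subgraph of $G$. We use the degree form of Szemer\'edi's regularity lemma, started from a given partition (see~\cite{KS}).

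\begin{lemma}\label{reg}
For all $\theta>0$ and $s\in\mathbb N$ there is $L$ such that the following holds for all $\eta>0$. Let $H$ be a graph on at least $L$ vertices, partitioned into at most $s$ parts. Then there is a $(\theta,\eta)$-reduced graph in $H$ with at most $L$ clusters, each contained in one part, such that the clusters cover all but $\theta|H|$ vertices, and each vertex $v$ of a cluster has at least $\deg_H(v)-(\eta+2\theta)|H|$ neighbours in adjacent clusters.
\end{lemma}

For a cluster $V$, let $N^i(V)$ be the set of ends of the walks of length exactly $i$ in $R$ that start at $V$. An \emph{arc} is an ordered pair of adjacent clusters, its \emph{tail} and its \emph{head}. For a probability distribution $\mu$ on the arcs, let $\mu^-(W)$ and $\mu^+(W)$ be the probabilities that $W$ is the tail and the head, respectively.

The next lemma turns such distributions into embeddings. Its proof uses the method of~\cite{AKS}, in which a few cutvertices are placed in two adjacent clusters. Our distributions play the role of the skew-matchings of~\cite{DPRS}.

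\begin{lemma}\label{embed}
Let $0<c\ll1/L\ll\theta\ll\eta,\lambda<1$. Let $T$ be a $c$-slim tree with $k$ edges. Let $R$ be a $(\theta,\eta)$-reduced graph in $G$ with at most $L$ clusters, of size $m\ge k/L$.
\begin{enumerate}[(a)]
\item Let the colour classes of $T$ have sizes $t_0$ and $t_1$, and let $V_0V_1\in E(R)$. Let $\mu_0$ be a distribution on arcs with head in $N^3(V_0)$, and $\mu_1$ a distribution on arcs with tail in $N^3(V_1)$. If every cluster $W$ satisfies
\[
t_0\max_i\mu_i^-(W)+t_1\max_i\mu_i^+(W)\le(1-\lambda)m,
\]
then $T\subseteq G$.
\item Let $x$ be a vertex in no cluster that is adjacent to all vertices of the clusters $A_1,A_2$, which may coincide. Let $y\in V(T)$ and let $F_1,F_2$ be disjoint, possibly empty, unions of components of $T-y$. Let $F_j$ have $o_j$ vertices at odd distance and $e_j$ vertices at even distance from $y$. Let $\mu_j$ be a distribution on arcs with tail in $N^2(A_j)$. If every cluster $W$ satisfies
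\[
\sum_{j=1,2}\big(o_j\mu_j^-(W)+e_j\mu_j^+(W)\big)\le(1-\lambda)m,
\]
then $F_1\cup F_2$ embeds in the clusters of the components of $R$ containing $A_1$ and $A_2$, with the neighbours of $y$ mapped to neighbours of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c\ll\beta\ll1/L$. In (a), let $T':=T$, with any root, and give colour $i$ to the class of size $t_i$. In (b), let $T'$ be the tree formed by $F_1$, $F_2$ and the root $y$. Give colour $0$ to the vertices at odd distance from $y$ and colour $1$ to the others.

Take $S$ from Lemma~\ref{cut}(iii). Consider each component of $T'-S$. Whenever a vertex of $S$ directly below it differs in colour from the vertex of $S$ directly above it, add the parent of the lower vertex to $S$. Call the vertices of the resulting set \emph{seeds}, and the components left after deleting them \emph{pieces}. There are at most $4/\beta$ seeds, every piece has order at most $\beta k$, and all seeds adjacent to one piece have the same colour. As $T$ is $c$-slim, at most $4ck/\beta$ vertices lie within distance $2$ of a seed.

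\smallskip
\emph{Homes and walks.}
In (a), the \emph{home} of a seed of colour $i$ is $V_i$, and the pieces adjacent to such seeds use the distribution $\mu_i$. In (b), fix a neighbour $B_j$ of $A_j$ in $R$. The seeds in $F_j$ have home $A_j$ if their colour is $0$ and home $B_j$ otherwise. The pieces in $F_j$ use $\mu_j$, and $y$ is mapped to $x$.

Given a piece and a walk $C_1C_2C_3C_4$ in $R$, we assign the vertices of the piece to clusters according to their distance from the set of seeds adjacent to the piece. Those at distance $1$ and $2$ go to $C_1$ and $C_2$, respectively. The remaining, \emph{far}, vertices go to $C_3$ if the distance is odd and to $C_4$ if it is even. Since these seeds have the same colour, this is a homomorphism to $R$.

For every arc in the support of the distribution of the piece, we fix such a walk with two properties. First, $C_1$ is adjacent to the homes of the adjacent seeds, and $C_1=A_j$ if $y$ is one of them. Second, the far vertices of colour $0$ go to the tail of the arc and those of colour $1$ to its head. In (a) such a walk exists by assumption. In (b), if the seeds have colour $1$, take $C_1=A_j$ and let $C_3$ be the tail. If they have colour $0$, let $C_2=C_4$ be the tail. We let the walk depend only on the arc, on the colour of the seeds and, in (b), on $j$.

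\smallskip
\emph{The embedding.}
In each cluster $W$ reserve a set $W^\circ$ of $\lceil\lambda m/4\rceil$ vertices. Seeds and their neighbours will be mapped to reserved sets, and all other vertices outside them. The unused vertices of $W\setminus W^\circ$ form the \emph{free part} of $W$. We halt if, after a piece is completed, more than $(1-\frac\lambda2)m$ vertices of some $W\setminus W^\circ$ are used. Until then, each free part has size at least $\lambda m/8$ whenever a piece is begun.

A vertex is \emph{typical} to a set $Y$ if it has at least $\eta|Y|/2$ neighbours in $Y$. If $WW'\in E(R)$ and $Y\subseteq W'$ has size at least $\lambda m/8$, then all but $\theta m$ vertices of $W$ are typical to $Y$. Let $s$ be a seed with a home. Call a vertex of its home \emph{good} if
\begin{itemize}
\item it is typical to the reserved set of the common home of the seeds that are children of~$s$, if there are any; and
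\item it is typical to $C_1^\circ$ with probability at least $1-\sqrt\theta$, where $C_1$ belongs to the walk of a random arc for the pieces directly below $s$, if there are any.
\end{itemize}
By Markov's inequality, all but $(\theta+\sqrt\theta)m$ vertices of the home are good.

We embed seeds and pieces from the root downwards. Seeds with a home go to good vertices. For a piece directly below the seed $s$, draw an arc from its distribution, conditioned on the image of $s$ being typical to $C_1^\circ$. (For the image $x$ this always holds.) Embed the piece vertex by vertex in the assigned clusters. The children of a vertex are assigned to at most two clusters. We choose its image typical to the reserved sets of these clusters, and to their free parts as they were when the piece was begun. At each step, for a seed or for a vertex of a piece, the number of admissible images is at least
\[
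\eta\lambda m/16-(\sqrt\theta+4\theta)m-\beta k-4ck/\beta>0.
\]

It remains to show that with positive probability we never halt. Fix a cluster $W$. Let $Y_P$ be the number of far vertices of the piece $P$ that are mapped to $W$, with $Y_P=0$ if we halt before $P$. Whatever the history, the conditional expectations of the $Y_P$ sum to at most $(1-\lambda)m/(1-\sqrt\theta)\le(1-\frac34\lambda)m$. The differences between the $Y_P$ and their conditional expectations are uncorrelated, so their sum has variance at most $\sum_P|P|^2\le\beta k^2$. By Chebyshev's inequality, this sum exceeds $\lambda m/8$ with probability at most $64\beta L^2/\lambda^2<1/L$. Hence, with positive probability, every cluster receives at most $(1-\frac58\lambda)m+4ck/\beta\le(1-\frac\lambda2)m$ vertices, and we do not halt.
\end{proof}

\section{From sparse to dense}\label{sec:sparse}

Throughout this section, $0<\beta\le\frac1{20}$ is fixed, $\delta(G)\ge(\frac12+10\beta)k$, and $T$ is a $c$-slim tree with $k$ edges such that $T\not\subseteq G$. The constants produced by each lemma may depend on $\beta$, but not on $k$, $T$ or $G$. In each lemma, $c$ is assumed to be small enough in terms of $\beta$ and the given parameters. Our aim is the following statement.

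\begin{lemma}\label{local}
For all $M\ge1$ and $\zeta\in(0,1)$ there are $\xi\in(0,\zeta]$ and $M'$ such that the following holds. Let $X\subseteq V(G)$ with $|X|\le Mk$, and set $X^+:=X\cup\{u:\deg(u,X)\ge\xi k\}$. Then $|X^+|\le M'k$, and every vertex of $G$ has at most $\zeta k$ neighbours in $X$ that have more than $\zeta k$ neighbours outside $X^+$.
\end{lemma}

We first observe that for disjoint $W,Y\subseteq V(G)$,
\begin{equation}\label{eq:bip}
\text{if } e(W,Y)\ge(\tfrac12+\beta)k|W|,\text{ then }|W|\le2|Y|/\beta.
\end{equation}
Indeed, in the bipartite graph between $W$ and $Y$, repeatedly delete vertices of $W$ of degree less than $n/2$ and vertices of $Y$ of degree less than $n$. If anything remained, we could embed $T$ greedily with its smaller colour class in $Y$. So $e(W,Y)\le\frac n2|W|+n|Y|$, and~\eqref{eq:bip} follows.

For $Y\subseteq V(G)$, let $\core(Y)$ be what remains of $G-Y$ after repeatedly deleting vertices of degree less than $\beta k$. Let $D(Y)$ be the set of vertices deleted in this process. Counting each edge at the end that is deleted first, we obtain
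\begin{equation}\label{eq:peel}
\sum_{w\in D'}\deg\big(w,D'\cup V(\core(Y))\big)\le2\beta k|D'|\qquad\text{for all }D'\subseteq D(Y).
\end{equation}
Taking $D'=D(Y)$ and applying~\eqref{eq:bip} gives
\begin{equation}\label{eq:D}
|D(Y)|\le2|Y|/\beta.
\end{equation}

The next notion is modelled on the dense spots of~\cite{LKS}. A pair $(W,U)$ is a \emph{$(B,\rho)$-spot} if $W$, $U$ and $B$ are pairwise disjoint, $|W|,|U|\le k$, $e(W,U)\ge\rho k^2$, and every vertex of $W$ has at least $\beta k$ neighbours in $B$.

\begin{lemma}\label{spots}
For all $M\ge1$ and $\rho\in(0,1)$ there is $s$ such that, if $|B|\le Mk$, then $G$ does not have $s$ vertex-disjoint $(B,\rho)$-spots.
\end{lemma}

\begin{proof}
Let $\tau:=\rho/4$, $C:=3/\tau+2$ and $s>4MC/(\beta\rho)$. Suppose that $(W_i,U_i)$, $i\le s$, are disjoint spots. Consider the graph formed by the $W_i$--$U_i$ edges and the $W_i$--$B$ edges, for all $i$. Repeatedly delete
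\begin{enumerate}[(1)]
\item a vertex of a spot that has fewer than $\tau k$ neighbours in that spot;
\item a vertex of $B$ of degree less than $Ck$; or
\item a vertex of some $W_i$ that has fewer than $\beta k/2$ neighbours in $B$.
\end{enumerate}
Steps of type (2) remove at most $MCk^2$ edges. So there are at most $2MCk/\beta$ steps of type (3), and they remove at most $2MCk^2/\beta<s\rho k^2/2$ edges of the spots. Steps of type (1) remove at most $s\rho k^2/2$ edges of the spots. Hence a non-empty graph remains, and it meets $B$. We embed $T$ in this graph.

Root $T$, and take $S$ from Lemma~\ref{cut}(iii) with parameter $\tau/2$. Replace each vertex of $S$ of odd depth by its neighbours. Now all vertices of $S$ have even depth, $|S|\le(2/\tau+2)ck<\beta k/2$, and the components of $T-S$ have order at most $\tau k/2$. Working downwards, we map $S$ to $B$ and each component of $T-S$ to a single spot, with its vertices of odd depth in $W_i$.

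At any time, at most $3/\tau$ spots have more than $\tau k/2$ used vertices. As $Ck>3k/\tau+n$, each remaining vertex of $B$ has an unused neighbour in one of the other spots. We start the next component there and complete it greedily. The parent of a vertex of $S$ is mapped to some $W_i$, so its image has an unused neighbour in $B$. Thus $T\subseteq G$, a contradiction.
\end{proof}

\begin{lemma}\label{shield}
For all $M\ge1$ and $\rho\in(0,1)$ there is $M'$ such that every set $B$ with $|B|\le Mk$ is contained in a set $B^*$ with $|B^*|\le M'k$ and the following property. If $|U|\le(\frac12+\beta)k$, then $|D(B\cup U)\setminus B^*|\le\rho k$.
\end{lemma}

\begin{proof}
Let $B_0:=B$. Obtain $B_{i+1}$ from $B_i$ by adding all vertices with at least $(\frac12+\beta)k$ neighbours in $B_i$, and the vertices of a maximal family of disjoint $(B_i,\beta\rho)$-spots. Set $B^*:=B_r$, where $r:=\lceil(2M+3)/\beta^2\rceil$. By~\eqref{eq:bip} and Lemma~\ref{spots}, $|B^*|/k$ is bounded in terms of $M$, $\rho$ and $\beta$.

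Given $U$, write $D:=D(B\cup U)$. By~\eqref{eq:D} we have $|D\cup U|\le r\beta k$. So there is $i<r$ such that $B_{i+1}\setminus B_i$ contains at most $\beta k$ vertices of $D\cup U$. Let $D':=D\setminus B_{i+1}$ and $U':=U\setminus B_{i+1}$, and suppose that $|D'|>\rho k$.

By~\eqref{eq:peel}, there is a set $W\subseteq D'$ of $\lceil\rho k/2\rceil$ vertices that have at most $4\beta k$ neighbours each in $D'\cup V(\core(B\cup U))$. Every $w\in W$ then has at least $(\frac12+5\beta)k$ neighbours in $B_i\cup U'$. At most $(\frac12+\beta)k$ of them lie in $U'$. At most $(\frac12+\beta)k$ of them lie in $B_i$, because $w\notin B_{i+1}$. Hence $w$ has at least $4\beta k$ neighbours in each of $B_i$ and $U'$. So $(W,U')$ is a $(B_i,\beta\rho)$-spot that avoids $B_{i+1}$, contrary to the maximality of the family.
\end{proof}

\begin{lemma}\label{second}
For all $M\ge1$ and $\zeta>0$ there is $M'\ge1$ such that the following holds. For every set $X$ with $|X|\le Mk$ and every vertex $v$, there is a set $Y$ with $|Y|\le M'k$ such that at most $\zeta k$ neighbours of $v$ in $X$ have more than $\zeta k$ neighbours outside $Y$.
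\end{lemma}

\begin{proof}
We may assume that $\zeta\le\beta$. Let $r:=\lceil3/\beta\rceil$ and $\rho:=\zeta/(10r)$, let $M'$ be large, and suppose that there is no such $Y$. Map a centroid $z$ of $T$ to $v$. We embed the three forests of Lemma~\ref{cut}(i) one after the other, using $X$ only for $z$ and its neighbours. Let $F$ be the next forest.

Root the tree formed by $F$ and $z$ at $z$, and let $s:=\lfloor\beta k/4\rfloor$. As long as more than $2s$ edges remain, take a lowest vertex with at least $s$ edges below it, and split off some of its branches with between $s$ and $2s$ edges in total. Reversing the order, we obtain a partition of the edges into at most $r$ rooted subtrees $Q_1,Q_2,\ldots$ with at most $\beta k/2$ edges each. The root of each $Q_j$ is $z$ or a non-root vertex of an earlier subtree.

Let $B_0$ consist of $X$ and all vertices used so far, and let $B_{i+1}:=B_i^*$ for $i<r$, as in Lemma~\ref{shield}. We embed $Q_j$ in step $j$. Whenever we embed a vertex other than $z$ that is the root of a later subtree, we reserve $\lceil2\rho k\rceil$ unused neighbours of its image for that subtree. These sets will be disjoint, and their total size is at most $\zeta k/4$.

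In step $j$, let $U$ consist of the vertices used for $F$ so far and the vertices reserved for subtrees after $Q_j$. Then $|U|\le(\frac12+\beta)k$. Let
\[
H_j:=\core(B_{r-j}\cup U).
\]
This graph has minimum degree at least $\beta k$ and contains no used vertex. By~\eqref{eq:D}, it misses at most $M'k$ vertices of $G$ if $M'$ is large enough. Apart from the images of neighbours of $z$, all vertices used or reserved in step $j$ will lie in $H_j$.

Suppose first that the root of $Q_j$ is not $z$. The set reserved for $Q_j$ lies in $H_i$ for some $i<j$. So it avoids $B_{r-j}^*$, and it also avoids $U$. By Lemma~\ref{shield}, at least $\rho k\ge\Delta(T)$ of its vertices lie in $H_j$. We map the children of the root to these.

Now suppose that the root is $z$. By our assumption, applied to $Y=V(G)\setminus V(H_j)$, more than $\zeta k$ neighbours of $v$ in $X$ have more than $\zeta k$ neighbours in $H_j$. Map the children of $z$ in $Q_j$ to unused vertices of this kind. Then choose, in $H_j$, the images of their at most $ck$ children in $Q_j$ and the reserved sets that they require.

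In both cases we complete $Q_j$ and the remaining reservations greedily in $H_j$, which is possible as $\beta k/2+\zeta k/4<\beta k$. In this way we embed all of $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
Let $M_1$ be given by Lemma~\ref{second} for $M$ and $\zeta/2$, and set $\xi:=\zeta^2/(4M_1)$. Consider a vertex $v$ and its set $Y$. There are at most $\zeta^2k^2/4$ edges between $X$ and $Y\setminus X^+$. So at most $\zeta k/2$ vertices of $X$ have more than $\zeta k/2$ neighbours in $Y\setminus X^+$. Together with the property of $Y$, this gives the second assertion.

Let $M_2$ be given by Lemma~\ref{second} for $M$ and $\xi/2$. Every vertex of $X^+\setminus X$ has at least $\xi k/2$ neighbours in $X$ whose degree is at most $(M_2+1)k$. Hence $|X^+\setminus X|\le2M(M_2+1)k/\xi$.
\end{proof}

\section{Maximum degree $\frac{4k}3$}\label{sec:43}

In the next two lemmas, $T$, $G$, $R$ and the constants are as in Lemma~\ref{embed}. The \emph{weight} of a set $P$ of clusters is $\wt P:=(1-\lambda)m|P|$.

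\begin{lemma}\label{route}
Let $P$ be a non-empty set of clusters with $\wt{N(W)}\ge n/2$ for all $W\in P$. Let $a\ge0$ and $0\le b\le n/2$. Suppose that $a+b\le\wt P$, or that $P$ is independent and $a\le\wt P$. Then there is a distribution $\mu$ on arcs with tail in $P$ such that $a\mu^-(W)+b\mu^+(W)\le(1-\lambda)m$ for every cluster $W$.
\end{lemma}

\begin{proof}
In the second case, choose the tail uniformly from $P$ and the head uniformly among its neighbours.

In the first case, by the minimax theorem it suffices to find, for each probability distribution $p$ on the clusters, an arc $(W,W')$ with $W\in P$ and $ap(W)+bp(W')\le(1-\lambda)m$. Let $W$ minimise $p$ on $P$, and let $W'$ minimise $p$ on $N(W)$. Summing $p$ over $P\cup N(W)$, we obtain
\[
(1-\lambda)m\ge p(W)\wt P+\max\{p(W')-p(W),0\}\,\wt{N(W)}\ge ap(W)+bp(W').\qedhere
\]
\end{proof}

Call a component $C$ of $R$ \emph{compact} if one of the following holds.
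\begin{itemize}
\item $C$ is non-bipartite, $\wt{V(C)}<n$, and $N^2(W)=V(C)$ for each cluster $W$ of $C$.
\item $C$ is bipartite, both sides have weight less than $n$, and $N^2(W)$ is the side containing $W$ for each cluster $W$ of $C$.
\end{itemize}

\begin{lemma}\label{compact}
Suppose that $T\not\subseteq G$. Let $V$ be a cluster such that $\wt{N(W)}>n/2$ for all clusters $W$ within distance $9$ of $V$. Then the component of $V$ is compact, and it lies within distance $3$ of $V$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:N2}
\wt{N^2(V_0)}<n\qquad\text{for all $V_0$ within distance $7$ of $V$.}
\end{equation}
Otherwise, apply Lemma~\ref{route} to $P=N^2(V_0)$ and the sizes $a\ge b$ of the colour classes of $T$. If $V_1$ is any neighbour of $V_0$, then the arcs of $\mu$ have their heads in $N^3(V_0)$ and their tails in $N^3(V_1)$. So Lemma~\ref{embed}(a), with $\mu_0=\mu_1=\mu$, embeds $T$.

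Call a cluster $V_0$ \emph{wide} if there are a set $P\subseteq N^3(V_0)$ with $\wt P\ge n$ and an injection $g\colon P\to V(R)$ with $g(W)\in N(W)$ for all $W\in P$. Then
\begin{equation}\label{eq:wide}
\text{no two wide clusters are adjacent.}
\end{equation}
Indeed, let $V_0,V_1$ be wide and adjacent, with injections $g_0,g_1$. Let $\mu_0$ be uniform on the arcs $(g_0(W),W)$, and let $\mu_1$ be uniform on the arcs $(W,g_1(W))$. All values $\mu_i^\pm(W)$ are at most $(1-\lambda)m/n$, so Lemma~\ref{embed}(a) embeds $T$.

We claim that $N^4(V)=N^2(V)$. If not, there is a walk $W_0\ldots W_4$ with $W_0=V$ and $N(W_0)\cap N(W_4)=\emptyset$. We extend it to a walk $W_0\ldots W_8$ with
\begin{equation}\label{eq:geo}
N(W_i)\cap N(W_{i+4})=\emptyset\qquad\text{for }0\le i\le4.
\end{equation}
Suppose that this holds for some $i\le3$. The set $N^2(W_{i+1})$ contains $N(W_i)$, so by~\eqref{eq:N2} it does not contain $N(W_{i+4})$. We may take any $W_{i+5}\in N(W_{i+4})\setminus N^2(W_{i+1})$.

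Let $2\le j\le6$ and suppose that $W_j$ is not wide. Apply K\H onig's theorem to the bipartite graph of adjacencies between $N^3(W_j)$ and a disjoint copy of $V(R)$. We obtain sets $K_j,L_j$ of clusters such that
\begin{equation}\label{eq:konig}
\wt{K_j}+\wt{L_j}<n,\qquad\text{and}\qquad N(W)\subseteq L_j\ \text{ for all }W\in N^3(W_j)\setminus K_j.
\end{equation}
The set $N^3(W_j)$ contains $N(W_{j-2})\cup N(W_{j+2})$, so its weight exceeds $n$ and it is not contained in $K_j$. Hence $\wt{L_j}>n/2$ and $\wt{K_j}<n/2$. Thus each cluster of $N^2(W_j)$ has a neighbour outside $K_j$, and so
\begin{equation}\label{eq:L}
N(W_{j-1})\cup N(W_{j+1})\subseteq N^2(W_j)\subseteq L_j.
\end{equation}

Now let $3\le i\le5$, and suppose that neither $W_{i-1}$ nor $W_{i+1}$ is wide. By~\eqref{eq:geo} and~\eqref{eq:L}, the union of $L_{i-1}$ and $L_{i+1}$ has weight more than $n$, and their intersection has weight more than $n/2$. So~\eqref{eq:konig} gives $\wt{K_{i-1}\cup K_{i+1}}<n/2$. Since $L_{i-1}$ contains $N(W_{i-2})$ and has weight less than $n$, there is a cluster $Z\in N(W_{i+2})\setminus L_{i-1}$. Choose a neighbour $Z'$ of $Z$ outside $K_{i-1}\cup K_{i+1}$.

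As $Z'\in N^3(W_{i+1})$, we have $N(Z')\subseteq L_{i+1}$. Also $N(W_i)\subseteq L_{i+1}$ and $\wt{L_{i+1}}<n$, so $Z'$ and $W_i$ have a common neighbour. Hence $Z'\in N^3(W_{i-1})$. Now~\eqref{eq:konig} gives $Z\in L_{i-1}$, a contradiction.

So each of the pairs $\{W_2,W_4\}$, $\{W_3,W_5\}$ and $\{W_4,W_6\}$ contains a wide cluster. Therefore $W_3$ or $W_5$ is wide and has a wide neighbour. This contradicts~\eqref{eq:wide} and proves the claim.

It follows that every walk of even length from $V$ ends in $N^2(V)$. In particular, the component of $V$ lies within distance $3$ of $V$. So each of its clusters satisfies the hypothesis of the lemma, and the claim holds for each of them. Together with~\eqref{eq:N2}, this shows that the component is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{struct}]
We may assume that $\eps\le\frac12$. Set $\lambda:=\eps/100$, and suppose that $T\not\subseteq G$. The results of Section~\ref{sec:sparse} then apply with $\beta=\eps/10$. Let $x$ be a vertex of maximum degree, and choose $X_0\subseteq N(x)$ of size $\min\{\Delta(G),3k\}$.

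\medskip
\noindent\textbf{Step 1: a reduced graph around $x$.}
For $i=0,\ldots,9$, apply Lemma~\ref{local} to $X_i$ with a constant $\zeta_i\le\lambda$, obtaining $\xi_i$ and $X_{i+1}:=X_i^+$. The \emph{level} of a vertex of $X_{10}$ is the least $i$ such that it lies in $X_i$. For $i\le9$, let $E_i$ be the set of vertices of level $i$ with more than $\zeta_ik$ neighbours outside $X_{i+1}$.

Every vertex of $G$ has at most $\zeta_ik$ neighbours in $E_i$. Applied to $x$, this gives $|E_0|\le\lambda k$. For $i\ge1$, each vertex of $E_i$ has at least $\xi_{i-1}k$ neighbours in $X_{i-1}$. So $|E_i|\le\zeta_i|X_{i-1}|/\xi_{i-1}\le\lambda k$, if we choose $\zeta_i$ small enough in terms of the earlier constants. In the end $|X_{10}|\le Mk$, where $M$ depends only on $\eps$.

Obtain $H$ from $G[X_{10}]$ by deleting $x$, the sets $E_i$, and all edges whose ends differ in level by more than one. A vertex of $H$ of level $i\le9$ has at most $\lambda k$ neighbours in $G$ outside $X_{i+1}$, and at most $\lambda k$ of level at most $i-2$. So its degree in $H$ is at least $\delta(G)-12\lambda k-1$.

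Choose $c\ll1/L\ll\theta\ll\eta\ll\lambda/M$. Apply Lemma~\ref{reg} to $H$, partitioned into levels, to obtain $R$. Every vertex in a cluster of level at most $9$ has at least $\delta(G)-14\lambda k$ neighbours in adjacent clusters. So such clusters $W$ satisfy $\wt{N(W)}>n/2$. Let $A$ be the set of clusters of level $0$. They consist of neighbours of $x$ and cover all but $2\lambda k$ vertices of $X_0$. Thus the cluster size $m$ is at least $k/L$, and
\begin{equation}\label{eq:A}
\wt A\ge|X_0|-5\lambda k\ge\big(\tfrac43+\tfrac\eps2\big)k.
\end{equation}
Adjacent clusters differ in level by at most one. So by Lemma~\ref{compact}, every component $C$ of $R$ that meets $A$ is compact, and its clusters have level at most $3$. The subgraph $G_C$ of $G$ induced by these clusters satisfies
\begin{equation}\label{eq:GC}
\delta(G_C)\ge\delta(G)-14\lambda k\ge n/2+14\lambda k.
\end{equation}

\medskip
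\noindent\textbf{Step 2: forests that fit.}
Let $C$ be a component meeting $A$, let $y\in V(T)$, and let $F$ be a union of components of $T-y$. Say that $F$ \emph{fits} into $C$ if it embeds in $G_C$ with the neighbours of $y$ mapped to neighbours of $x$. This happens in each of the following cases.
\begin{enumerate}[(F1)]
\item $|F|\le n/2$.
\item $C$ is non-bipartite and $|F|\le\wt{V(C)}$.
\item $C$ is bipartite and has a side $P$ that meets $A$. The forest $F$ has a proper colouring with at most $\wt P$ red and at most $n/2$ blue vertices. Either both sides of $C$ meet $A$, or all neighbours of $y$ in $F$ are red.
\end{enumerate}
For (F1), map the at most $ck\le m$ neighbours of $y$ to a cluster of $A$ and continue greedily.

For (F2), apply Lemma~\ref{route} to $V(C)$, where $a\ge b$ are the numbers of vertices of $F$ at odd and even distance from $y$, in some order. Reverse all arcs if $a$ counts the vertices at even distance. As $C$ is compact, Lemma~\ref{embed}(b) applies with $F_1=F$.

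For (F3), take $\mu$ from Lemma~\ref{route}, applied to $P$ and the numbers of red and blue vertices. Let $F_1$ consist of the components of $F$ in which the neighbour of $y$ is red, and let $F_2$ be the rest. Choose $A_1\in A\cap P$ and $\mu_1:=\mu$. If $F_2$ is non-empty, choose $A_2\in A$ in the other side, and let $\mu_2$ be $\mu$ with all arcs reversed. Again Lemma~\ref{embed}(b) applies.

\medskip
\noindent\textbf{Step 3: $A$ meets exactly two components.}
Suppose that some component $C$ satisfies $\wt{A\cap V(C)}\ge(\frac43+\frac\eps4)k$. This exceeds $n$, so by compactness $C$ is bipartite and both sides meet $A$. Its larger side has weight at least $\frac23k+1$. For the vertex $y$ of Lemma~\ref{cut}(ii), the forest $T-y$ fits into $C$ by (F3). Mapping $y$ to $x$, we obtain a copy of $T$. So there is no such component.

Let $J_1,J_2,J_3$ be the forests of Lemma~\ref{cut}(i), with $|J_1|\ge|J_2|\ge|J_3|$. If $A$ met three components, we could map $z$ to $x$ and use (F1) three times. By~\eqref{eq:A}, it follows that $A$ meets exactly two components $C_1,C_2$, and we may assume that
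\begin{equation}\label{eq:two}
\wt{A\cap V(C_1)}\ge\tfrac12\wt A\ge\tfrac23k\qquad\text{and}\qquad\wt{A\cap V(C_2)}\ge\tfrac\eps4k=25\lambda k.
\end{equation}

\medskip
\noindent\textbf{Step 4: the case that (a) holds.}
Divide the components of $T-z$ into forests $F,F'$ with $|F'|\le|F|\le\delta(G)$. Map $z$ to $x$, and embed $F$ level by level, starting with its roots at neighbours of $x$ in $G_{C_1}$. By~\eqref{eq:GC}, all but at most the last $14\lambda k$ vertices of $F$ can be embedded greedily in $G_{C_1}$. Embed the rest greedily in $G$. This is possible because, before each step, at most $\delta(G)$ vertices are used, including $x$ and the image of the parent.

At most $14\lambda k$ vertices of $G_{C_2}$ have been used. By~\eqref{eq:GC} and~\eqref{eq:two}, the rest of $G_{C_2}$ has minimum degree at least $n/2\ge|F'|$ and contains at least $\Delta(T)$ neighbours of $x$. So we can add $F'$ greedily, a contradiction.

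\medskip
\noindent\textbf{Step 5: the case that (b) holds.}
By (F1), $J_1$ fits into $C_2$. Hence $J:=J_2\cup J_3$ does not fit into $C_1$. Since $|J|\le\frac23k$, it follows from (F2) and~\eqref{eq:two} that $C_1$ is bipartite.

Take proper $2$-colourings of $J_2$ and $J_3$ in which the larger class of $J_2$ and the smaller class of $J_3$ are red. Then each colour is used at most $|J_2|+\frac12|J_3|\le\frac k2$ times. So by (F3), only one side $P$ of $C_1$ meets $A$. Consequently $\wt P\ge\frac12\wt A\ge|J|$.

Next, colour the vertices of $J$ at odd distance from $z$ red and the others blue. By (F3), more than $n/2$ of them are blue. Thus fewer than $n/2$ vertices of $T$ are at odd distance from~$z$.

Let $Q$ be a component of $T-z$ of order $t$, and let $y$ be the neighbour of $z$ in $Q$. Then $T-Q$ is a component of $T-y$. Colour its vertices at even distance from $z$ red and the others blue. There are fewer than $n/2$ blue vertices. By (b) and~\eqref{eq:A},
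\[
\wt P\ge\tfrac12\big(2(k-t)+\eps k-5\lambda k\big)\ge n-t=|T-Q|.
\]
So $T-Q$ fits into $C_1$ by (F3), and $Q-y$ fits into $C_2$ by (F1). Mapping $y$ to $x$ gives a copy of $T$, a final contradiction.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:main}

It remains to check that every tree satisfies one of the two alternatives of Theorem~\ref{struct}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c$ be given by Theorem~\ref{struct} for $\eps/2$. By~\eqref{eq:f} and since $\alpha\ge\eps$, we have $\delta(G)\ge(\frac12+\frac\eps2)k$ and $\Delta(G)\ge(\frac43+\frac\eps2)k$. Let $z$ be a centroid of $T$, and let $t$ be the largest order of a component of $T-z$.

If $t\ge\frac{1+\alpha}{2q}k$, then $2(k-t)\le f(\alpha)k$, and alternative (b) holds.

So assume that $t<\frac{1+\alpha}{2q}k$. By the maximality of $q$ we have $(2q+1)\alpha\ge1$. Hence at most $2q$ components of $T-z$ have more than $\alpha k$ vertices. Divide these into two groups of at most $q$ components. Each group then has at most $(1+\alpha)\frac k2$ vertices. Add the remaining components one at a time, always to a group with the fewest vertices. When a component of order $s\le\alpha k$ is added, its group grows to at most $\frac{k-s}2+s\le(1+\alpha)\frac k2$ vertices. So alternative (a) holds.

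In both cases, Theorem~\ref{struct} gives $T\subseteq G$.
\end{proof}

Corollary~\ref{cor} follows by taking $\eps=\min\{\alpha,\,2(1-\alpha)-f(\alpha)\}$.

\section{Concluding remarks}\label{sec:end}

\subsection{The limit of the method}

The order of magnitude $\sqrt k$ is best possible in Lemma~\ref{compact}. Replace each vertex of a long cycle by an independent set of size $0.3k$, and each edge by a complete bipartite graph. The resulting graph has minimum degree $0.6k$, and its natural reduced graph is connected but not compact. Let $T$ consist of $\sqrt k$ stars of order $\sqrt k$ and a vertex $z$ joined to their centres, so that $\Delta(T)=\sqrt k$. The $k-\sqrt k$ leaves of $T$ are at distance $2$ from $z$, and would have to lie in three of the independent sets. So $T$ does not embed when $k$ is large.

This graph has no vertex of large degree, so it says nothing against Conjecture~\ref{conj}. It does show that, for general trees, the vertex of maximum degree has to be used even when the reduced graph has a large component.

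\subsection{Arbitrary trees}

Proposition~\ref{sharp} shows that a maximum degree of at least $(f(\alpha)-o(1))k$ is needed to force all trees with $k$ edges. We know of no tree that needs more. A positive answer to the following question would prove Conjecture~\ref{conj} for each fixed $\alpha$ and all large $k$.

\begin{question}
Does Theorem~\ref{main} hold for all trees with $k$ edges, provided that $k$ is large in terms of $\eps$?
\end{question}

\end{document}
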